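\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\congest}{\textnormal{\textsf{CONGEST}}\xspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\pe}{\preceq}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SC}{\mathbf{SC}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Capped Conductances and a Simple Distributed Laplacian Solver}
\author{Claude}
\date{Autonomous unpublished manuscript}

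\begin{document}
\maketitle

\begin{abstract}
Forster, Goranci, Liu, Peng, Sun, and Ye [FOCS'21] proved that a Laplacian system on a weighted network with $n$ nodes and diameter $D$ can be solved to accuracy $\eps$ in $n^{o(1)}(\sqrt n+D)\log(1/\eps)$ rounds of the \congest model. We give a short proof of their theorem, which also reduces the $n^{o(1)}$ factor to $\polylog(n)$.

The algorithm uses no recursion, graph minors, or low-stretch trees. It splits the system once, at about $\sqrt n$ random terminals. On the other vertices, we cap each conductance according to the effective resistance from the edge to the terminals, and show that plain iteration then converges in about $\sqrt n$ local steps, whatever the weights are. On the terminals, a single node learns the Schur complement from polylogarithmically many matrix-vector products.
\end{abstract}

\section{Introduction}

In the \congest model~\cite{Pel00}, the vertices of a graph are processors, and in each round they exchange $O(\log n)$ bits along every edge. For many global problems the right round complexity is about $\sqrt n+D$, where $n$ is the number of vertices and $D$ is the hop diameter.

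One such problem is solving a linear system in the Laplacian of the network. For a graph $G=(V,E,w)$ with positive weights, this is the matrix $L(G)$ with quadratic form
\[
x^\top L(G)x=\sum_{uv\in E}w_{uv}(x_u-x_v)^2 .
\]
Ever since Spielman and Teng~\cite{ST14} solved these systems in nearly linear time, they have been a basic subroutine for flow problems. Forster, Goranci, Liu, Peng, Sun, and Ye~\cite{FGL21} brought them to the \congest model, with a solver taking $n^{o(1)}(\sqrt n+D)\log(1/\eps)$ rounds and a lower bound of $\widetilde\Omega(\sqrt n+D)$ rounds. We give a simpler proof of their upper bound, in a stronger form.

\begin{theorem}\label{thm:main}
There is a \congest algorithm that, given a weighted network $G$ with $n$ vertices and diameter $D$, a vector $b$ on its vertices, and $0<\eps<0.1$, runs for $\Ot(\sqrt n+D)\log(1/\eps)$ rounds and with high probability leaves on the vertices a vector $x$ such that
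\[
\norm{x-L(G)^\dagger b}_{L(G)}\le\eps\cdot\min\left\{\norm{b}_{L(G)^\dagger},\ \norm{b}_{L(G)}\right\}.
\]
\end{theorem}

Here $\Ot(\cdot)$ hides powers of $\log n$. The first term of the minimum is the customary measure of error, and the second is the one in the statement of \cite[Theorem 1]{FGL21}. As in that paper, weights are polynomially bounded.

\subsection{Comparison with the Earlier Proof}

The solver of~\cite{FGL21} shrinks the graph in many stages, and each smaller graph has to be embedded in the network with low congestion. This takes three reductions: ultrasparsification with low-stretch trees, elimination by random walks with congestion control, and Schur complement sparsifiers that are minors. The last of these builds on~\cite{LS18} and needs flow localization~\cite{SRS18}, $\ell_1$ sketches, and matrix martingales. It also calls the solver, so the two are mutually recursive.

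We shrink the graph only once and never embed the result, so none of these components is needed. The only nontrivial distributed algorithm that we cite is the spectral sparsifier of Koutis and Xu, which~\cite{FGL21} also uses; we call it on the input graph and nowhere else. The other outside tools are the Johnson--Lindenstrauss lemma, the Golden--Thompson inequality, and textbook facts.

Our route does not give the minor sparsifiers of~\cite{FGL21}, which are of independent interest. It also has one node solve semidefinite programs of polynomial size, which costs nothing in the \congest model. We have not optimized the power of $\log n$.

\subsection{Related Work}

\paragraph{Distributed Graph Algorithms}
The closest work after~\cite{FGL21} is by Anagnostides, Lenzen, Haeupler, Zuzic, and Gouleakis~\cite{ALH22}. They keep its three reductions and its $n^{o(1)}$ factor, and use low-congestion shortcuts to beat $\sqrt n$ on special topologies. We do not recover those bounds. We know of no earlier solver with polylogarithmic overhead on general networks. Sampling about $\sqrt n$ vertices and treating them globally is a standard device, for example in shortest path algorithms~\cite{Nan14}.

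\paragraph{Laplacian Solvers}
Block elimination onto a Schur complement underlies the parallel solvers of~\cite{KLPSS16,SZ23}. Estimating resistances by random projection is due to Spielman and Srivastava~\cite{SS11}. Bootstrapping along matrices $L+\lambda I$ with $\lambda$ repeatedly halved comes from~\cite{LMP13,KLMMS14}. Our sum over scales is in the spirit of multilevel preconditioners~\cite{BPX90} and of the chain of Peng and Spielman~\cite{PS14}. The part that we believe to be new is the capping of conductances and its use across scales (Lemmas~\ref{lem:cap} and~\ref{lem:scales}).

\paragraph{Vertex Sparsification and Matrix Recovery}
Durfee, Gao, Goranci, and Peng~\cite{DGGP19} chose terminals at random so that a random walk sees few distinct edges before reaching one. Lemma~\ref{lem:terminals} is a version of their argument. Recovering a Laplacian from matrix-vector products, by matrix multiplicative weights~\cite{AK07} along a chain of regularizations, is due to Jambulapati, Li, Musco, Shiragur, Sidford, and Tian~\cite{JLM23}; see also~\cite{JLT25}. We claim no novelty for Lemma~\ref{lem:learn}. We prove it in full, since free local computation makes the proof short.

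\section{Preliminaries}\label{sec:prelim}

\paragraph{General notation.}
We write $\norm{\cdot}$ for the Euclidean and operator norms, $\norm{x}_M=\sqrt{x^\top Mx}$, and $\ip{X}{Y}=\Tr(XY)$ for symmetric $X,Y$. The vector $|x|$ is the entrywise absolute value of $x$, and $\chi_v$ is the indicator vector of $v$. We write $X\pe Y$ if $Y-X$ is positive semidefinite. For positive definite $N$,
\begin{equation}\label{eq:square}
0\pe X\pe N^{-1}\quad\Longrightarrow\quad XNX\pe X,
\end{equation}
because $N^{1/2}XN^{1/2}$ has its eigenvalues in $[0,1]$ and so dominates its square. High probability means probability $1-1/\poly(n)$.

\paragraph{Schur complements and Cholesky factorization.}
Let $K$ be positive definite with index set $F\sqcup\T$, and let $A=K_{[F,F]}$. The Schur complement onto $\T$ is $S=\SC(K,\T)=K_{[\T,\T]}-K_{[\T,F]}A^{-1}K_{[F,\T]}$, and
\begin{equation}\label{eq:cholesky}
K^{-1}=
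\begin{bmatrix}I&-A^{-1}K_{[F,\T]}\\0&I\end{bmatrix}
\begin{bmatrix}A^{-1}&0\\0&S^{-1}\end{bmatrix}
\begin{bmatrix}I&0\\-K_{[\T,F]}A^{-1}&I\end{bmatrix}.
\end{equation}
Since $A$ and $S^{-1}$ are principal submatrices of $K$ and $K^{-1}$, the eigenvalues of $A$ and $S$ lie between the extreme eigenvalues of $K$. The same formula defines the Schur complement of the Laplacian of a connected graph, which is again a Laplacian.

\paragraph{Electrical networks.}
Take a connected graph with conductances $w_e$ and declare a nonempty set of vertices \emph{grounded}. Let $F$ be the remaining vertices, and let $\Gamma$ be the inverse of the $[F,F]$ block of the Laplacian. The random walk leaves a vertex along an edge chosen with probability proportional to its conductance. We use two standard facts~\cite[Chapter 2]{LP16}.
\begin{enumerate}
\item If $h_{uv}$ is the probability that the walk from $u$ visits $v$ before any grounded vertex (so $h_{vv}=1$), then
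\begin{equation}\label{eq:green}
\Gamma_{uv}=h_{uv}\Gamma_{vv}\qquad(u,v\in F).
\end{equation}
\item (Thomson's principle.) For $b\in\R^F$, the value $b^\top\Gamma b$ is the minimum of $\sum_e f_e^2/w_e$ over flows $f$ with net outflow $b_v$ at each $v\in F$. It is attained by the \emph{electrical flow} $f_{uv}=w_{uv}(x_u-x_v)$, where $x=\Gamma b$ on $F$ and $x=0$ on grounded vertices.
\end{enumerate}

\paragraph{Matrix analysis tools.}
The Golden--Thompson inequality~\cite[Chapter IX]{Bha97} states that $\Tr\exp(X+Y)\le\Tr(\exp(X)\exp(Y))$ for symmetric $X,Y$. We also need random projections.

\begin{lemma}[Johnson--Lindenstrauss~\cite{Ach03}]\label{lem:JL}
Fix a constant $0<\eta<1$ and a set of $\poly(n)$ vectors. Let $\Pi$ have $q=O(\log n)$ rows of independent uniform $\pm1/\sqrt q$ entries. With high probability, $(1-\eta)\norm{y}^2\le\norm{\Pi y}^2\le(1+\eta)\norm{y}^2$ for every $y$ in the set.
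\end{lemma}

\paragraph{\congest model.}
The network $G$ is connected. Each node knows $n$, its identifier, its incident weights, and its entry of $b$. Local computation is free. Weights and entries of $b$ are $O(\log n)$-bit fixed-point numbers, so weights lie between $1/\poly(n)$ and $\poly(n)$. In $O(D)$ rounds the nodes can elect a \emph{leader} $r$ and build a BFS tree. Over this tree they can compute a sum in $O(D)$ rounds, and move $t$ messages to or from the leader in $O(t+D)$ rounds~\cite{Pel00}.

\begin{lemma}[Sparsification {\cite[Theorem 5]{Kou14}}, \cite{KX16}]\label{lem:sparsify}
In $\polylog(n)$ rounds one can compute a reweighted subgraph $H$ of $G$, with each new weight known to both endpoints, such that $H$ has $\Ot(n)$ edges in expectation and $L(G)\pe L(H)\pe2L(G)$ with high probability.
\end{lemma}

By keeping the sparsest of $O(\log n)$ runs, we get $\Ot(n)$ edges with high probability in $\Ot(D)$ rounds.

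\paragraph{Applying matrices.}
The following definition takes care of finite precision. Unless we say otherwise, each entry of a vector is held by the corresponding vertex.

\begin{definition}
A matrix $M$ is \emph{$\tau$-applicable} if, for every $p\ge\log n$ and every $x$ with $\norm{x}\le2^p$, the network can deterministically compute $Mx$ up to Euclidean error $2^{-p}$ in $\tau\cdot p^{O(1)}$ rounds.
\end{definition}

Since $p\ge\log n$, polylogarithmic factors in $\tau$ can be dropped. A matrix of norm $\poly(n)$ that is supported on the diagonal and the edges is $1$-applicable if each node knows its row. An expression made of $\polylog(n)$ sums and products of $\tau$-applicable matrices of norm $\poly(n)$ is $\tau$-applicable: values and errors grow by at most $2^{\polylog(n)}$, so it suffices to evaluate it with precision $p+\polylog(n)$. The standard accelerated iteration reads as follows; Appendix~\ref{app:iteration} has a proof that includes rounding.

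\begin{lemma}\label{lem:iterate}
Let $A$ and $P$ be symmetric and $\tau$-applicable, with eigenvalues between $1/\poly(n)$ and $\poly(n)$. If $\kappa^{-1}A^{-1}\pe P\pe A^{-1}$ for a known $\kappa\le\poly(n)$, then $A^{-1}$ is $\sqrt\kappa\,\tau$-applicable.
\end{lemma}

We nest these rules only to constant depth, so all hidden exponents are absolute constants.

\section{Overview}

After sparsification the graph has $m=\Ot(n)$ edges. Let $k\approx\sqrt m$, and sample a set $\T$ of $\Ot(k)$ terminals. By~\eqref{eq:cholesky}, we need to invert the block $A$ on the non-terminals and the Schur complement $S$ on the terminals.

\paragraph{Solving Away from the Terminals}
On an unweighted path with a terminal every $k$ steps, $A$ has condition number $O(k^2)$, so $\Ot(k)$ steps of accelerated iteration invert it. Weights break this argument, because a random walk can bounce along a heavy edge for a long time. What remains true is that the walk sees only $k$ \emph{distinct} edges before it meets a terminal.

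We therefore cap the conductances at a vertex $v$ at roughly $k/z_v$, where $z_v$ is the effective resistance from $v$ to the terminals. The bound on distinct edges has two consequences. The capped matrix has condition number about $k^2$ after diagonal scaling, and its inverse is close to $A^{-1}$.

\paragraph{Combining Scales}
This closeness is only additive: capping $A+\lambda I$ changes the inverse by a small multiple of $I/\lambda$. So we cap $A+\lambda I$ for each of $O(\log n)$ values of $\lambda$, and combine the results into one preconditioner for $A$. The same sequence supplies the resistances, since halving $\lambda$ changes them by at most a factor of two.

\paragraph{Learning the Schur Complement}
Once $A^{-1}$ is available, the leader can multiply $S$ by a vector in $\Ot(k+D)$ rounds. The matrix $S$ may be dense, but it is essentially a Laplacian, and polylogarithmically many products are enough to learn a constant-factor approximation. The leader inverts this approximation on its own.

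\section{Full Algorithm and Analysis}

\subsection{Laplacian Building Blocks}

Let $H$ be the sparsifier, let $m=\Ot(n)$ be its number of edges, and put $k=\lceil\sqrt m\rceil$. We write $\deg(v)$ for the \emph{number} of edges of $H$ at $v$. To remove the kernel of the Laplacian, define
\[
K_G=L(G)+\chi_r\chi_r^\top,\qquad K=L(H)+\chi_r\chi_r^\top,\qquad\text{so that}\quad K_G\pe K\pe2K_G .
\]
Cauchy--Schwarz along a path from $r$ to $v$ gives $x_v^2\le(1+n/w_{\min})\,x^\top K_Gx$ for all $x$, where $w_{\min}$ is the least weight in $G$. Hence the nodes know a power of two $2\le\Lambda\le\poly(n)$ such that all eigenvalues of $K_G$ and $K$ lie in $[1/\Lambda,\Lambda]$. Our scales are
\[
\lambda_j=\Lambda/2^j\quad(0\le j\le J),\qquad J=2\log_2\Lambda=O(\log n),\qquad\text{so that}\quad\lambda_J=1/\Lambda .
\]

\begin{definition}
Let $r\in\T\subseteq V$ and $F=V\setminus\T$. Let $h_{uv}$ be the probability that the random walk in $H$ from $u$ visits $v$ before $\T$. The set $\T$ is \emph{confining} if
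\[
\sum_{v\in F}\deg(v)\,h_{uv}\le k\qquad\text{for all }u\in F .
\]
\end{definition}

The proof rests on three lemmas. The first two are proved in Section~\ref{sec:local}, and the third in Section~\ref{sec:learn}.

\begin{restatable}{lemma}{Terminals}\label{lem:terminals}
Let $\T$ contain $r$, and every other vertex $v$ independently with probability $\min\{1,\,C\deg(v)\ln n/k\}$, for a large constant $C$. With high probability $\T$ is confining and $|\T|=O(k\log n)$.
\end{restatable}

\begin{restatable}{lemma}{Local}\label{lem:local}
Let $\T$ be confining and $A=K_{[F,F]}$. After $\Ot(k)$ rounds of preprocessing, with high probability $A^{-1}$ is $k$-applicable.
\end{restatable}

Let $\mathcal C$ be the cone of nonnegative combinations of the matrices $aa^\top$, where $a\in\R^\T$ ranges over the vectors $\chi_u$ and $\chi_u-\chi_v$. It contains $I$ and all Laplacians on $\T$.

\begin{restatable}{lemma}{Learn}\label{lem:learn}
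Let $S\in\mathcal C$ have eigenvalues in $[1/\Lambda,\Lambda]$, and let it be $\tau$-applicable to vectors held by the leader. In $\Ot(\tau)$ rounds the leader can find, with high probability, a matrix $M$ with $S\pe M\pe4S$.
\end{restatable}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{algorithm}[ht]
\caption{\textsc{Solve}$(G,b,\eps)$}
Compute the sparsifier $H$ (Lemma~\ref{lem:sparsify}) and sample $\T$ (Lemma~\ref{lem:terminals})\;
Prepare to apply $A^{-1}$, where $A=K_{[F,F]}$ (Lemma~\ref{lem:local})\;
Let the leader learn an approximation $M$ of $S=\SC(K,\T)$ (Lemma~\ref{lem:learn})\;
Solve $K_Gx=b$ iteratively, preconditioned by~\eqref{eq:cholesky} with $M$ in place of $S$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\tau=k+D=\Ot(\sqrt n+D)$. By Lemma~\ref{lem:terminals}, a vector indexed by $\T$ with $O(\log n)$-bit entries can be moved between the terminals and the leader in $\Ot(\tau)$ rounds. By Lemma~\ref{lem:local}, $A^{-1}$ is $k$-applicable, and the blocks of $K$ are $1$-applicable. So $S=K_{[\T,\T]}-K_{[\T,F]}A^{-1}K_{[F,\T]}$ is $\tau$-applicable to vectors held by the leader. Since $r\in\T$, we have $S=\SC(L(H),\T)+\chi_r\chi_r^\top\in\mathcal C$. Lemma~\ref{lem:learn} therefore gives the leader a matrix $M$ with $S\pe M\pe4S$.

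Let $P$ be the right side of~\eqref{eq:cholesky} with $S^{-1}$ replaced by $M^{-1}$. It is $\tau$-applicable and satisfies $\frac14K^{-1}\pe P\pe K^{-1}$, hence $\frac18K_G^{-1}\pe P\pe K_G^{-1}$. By Lemma~\ref{lem:iterate}, $K_G^{-1}$ is $\tau$-applicable.

It remains to reach accuracy $\eps$ with short messages. Write $L=L(G)$. Subtracting the mean from $b$ changes neither $L^\dagger b$ nor the two norms of $b$ in the theorem. If the result is zero, we output zero. Otherwise, after scaling, we may assume that $\mathbf 1^\top b=0$ and $1/\poly(n)\le\norm{b}\le1$. The nonzero eigenvalues of $L$ lie in $[1/\Lambda,\Lambda]$ by interlacing, so $\norm{b}_L$ and $\norm{b}_{L^\dagger}$ are both at least $\norm{b}/\sqrt\Lambda$.

Set $s_0=b$. Given $s_i$ with $\norm{s_i}\le1$, compute in $\Ot(\tau)$ rounds a vector $y_i$ with $O(\log n)$-bit entries such that $\norm{y_i-K_G^{-1}s_i}\le1/(2\Lambda)$. Neighbors exchange their entries of $y_i$ and compute $s_{i+1}=2(s_i-K_Gy_i)$ exactly, so that $\norm{s_{i+1}}\le1$. After $t$ steps, $x=\sum_{i<t}2^{-i}y_i$ satisfies $b-K_Gx=2^{-t}s_t$.

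The vector $x^*=K_G^{-1}b$ has $x^*_r=\mathbf 1^\top K_Gx^*=0$, and so $Lx^*=b$. Therefore
\[
\norm{x-L^\dagger b}_L=\norm{x-x^*}_L\le\norm{x-x^*}_{K_G}=\norm{b-K_Gx}_{K_G^{-1}}\le2^{-t}\sqrt\Lambda .
\]
This is at most $\eps\norm{b}/\sqrt\Lambda$ for some $t=O(\log(n/\eps))$. The total is $\Ot(\tau)\log(1/\eps)$ rounds. Only the preprocessing is randomized, so the failure probability does not depend on $\eps$.
\end{proof}

\section{Solving Away from the Terminals}\label{sec:local}

\subsection{Random Terminals}

\Terminals*

\begin{proof}
The expected size of $\T$ is at most $1+2Cm\ln n/k=O(k\log n)$, and a Chernoff bound gives the claim about $|\T|$.

Fix $u$ and run an infinite random walk in $H$ from $u$, independently of $\T$. Almost surely it visits every vertex. Let $U$ be the set of vertices visited up to the first moment at which the degrees of the distinct visited vertices sum to more than $k/2$. Whatever $U$ is, it misses $\T$ with probability at most $n^{-C/2}$. So the conditional probability $\pi_u=\Pr[U\cap\T=\emptyset\mid\T]$ has expectation at most $n^{-C/2}$. By Markov's inequality and a union bound, with high probability $\pi_u\le k/(4m)$ for all $u$.

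If $U$ meets $\T$, the vertices visited before $\T$ have total degree at most $k/2$. In any case their total degree is at most $2m$. Hence $\sum_{v\in F}\deg(v)h_{uv}\le k/2+2m\pi_u\le k$.
\end{proof}

\subsection{Capping the Conductances}

From now on $\T$ is confining and $A=K_{[F,F]}=L(H)_{[F,F]}$. Edges inside $\T$ play no role and are ignored. Fix $\lambda>0$, and define
\[
\Gamma=(A+\lambda I)^{-1},\qquad z_v=\Gamma_{vv},\qquad Q=\mathrm{diag}\big(\deg(v)/z_v\big)_{v\in F}.
\]
The matrix $\Gamma$ belongs to the following electrical network: ground $\T$ in $H$, and join each $v\in F$ to a new grounded vertex by an edge of conductance $\lambda$. Thus $z_v$ is the effective resistance from $v$ to the ground. Let $h^\lambda_{uv}$ be the hitting probabilities in this network. The new edges can only stop the walk earlier, so $h^\lambda_{uv}\le h_{uv}$.

\begin{lemma}\label{lem:green}
We have $Q\pe k\,\Gamma^{-1}$. Moreover, if $f$ is the electrical flow of $b\in\R^F$, then
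\[
|f_e|\le(\Gamma|b|)_v/z_v\qquad\text{for every }v\in F\text{ and every edge }e\text{ at }v .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:green}, $(\Gamma Q)_{uv}=\deg(v)h^\lambda_{uv}$. So $\Gamma Q$ is a nonnegative matrix with row sums at most $k$, and its eigenvalues are at most $k$. It is similar to $\Gamma^{1/2}Q\Gamma^{1/2}$, which proves the first claim.

For the second claim, by linearity and the triangle inequality it suffices to take $b=\chi_u$ and prove $|f_e|\le h^\lambda_{uv}$. Let $g$ be the electrical flow of $\chi_v$. By~\eqref{eq:green} its potential is largest at $v$, so the values $g_{vv'}$ on the edges leaving $v$ are nonnegative, and they sum to $1$.

A walk from $u$ can reach $v'\in F$ by first reaching $v$, so $h^\lambda_{uv'}\ge h^\lambda_{uv}h^\lambda_{vv'}$. Multiplying by $z_{v'}$ gives $\Gamma_{uv'}\ge h^\lambda_{uv}\Gamma_{vv'}$. This also holds for grounded $v'$, where both potentials are zero. Since $\Gamma_{uv}=h^\lambda_{uv}\Gamma_{vv}$, every edge $vv'$ satisfies
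\[
f_{vv'}=w_{vv'}(\Gamma_{uv}-\Gamma_{uv'})\le h^\lambda_{uv}\,w_{vv'}(\Gamma_{vv}-\Gamma_{vv'})=h^\lambda_{uv}\,g_{vv'} .
\]
So at most $h^\lambda_{uv}$ units of $f$ leave $v$ in total. The net outflow at $v$ is nonnegative, so at most $h^\lambda_{uv}$ units enter $v$. No edge at $v$ can then carry more than $h^\lambda_{uv}$.
\end{proof}

Suppose now that we have estimates
\begin{equation}\label{eq:estimates}
z_v/8\le\tilde z_v\le z_v\qquad(v\in F),
\end{equation}
and put $\tilde z_v=0$ for $v\in\T$. Fix $0<\delta\le1/3$. We \emph{cap} each edge $uv$ of $H$ by putting a resistor in series with it, which changes its conductance to $w'_{uv}$, where
\begin{equation}\label{eq:cap}
\frac1{w'_{uv}}=\frac1{w_{uv}}+\frac{\delta}{k}(\tilde z_u+\tilde z_v).
\end{equation}
Let $A'$ be the $[F,F]$ block of the new Laplacian, and let $\Gamma'=(A'+\lambda I)^{-1}$. Conductances only decrease, so $0\pe A'\pe A$ and $\Gamma\pe\Gamma'$.

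\begin{lemma}[Capping]\label{lem:cap}
Let $\Delta$ be the diagonal part of $A'+\lambda I$. Then:
\begin{enumerate}
\item $\Gamma'\pe\Gamma+(\delta/\lambda)I$, and $z_v\le\Gamma'_{vv}\le(1+\delta)z_v$ for all $v\in F$.
\item $\dfrac{\delta}{17k^2}\,\Delta\pe A'+\lambda I\pe2\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the electrical flow of $b$ before capping, and let $y=\Gamma|b|$. By Lemma~\ref{lem:green}, the added resistors raise the energy of $f$ by
\[
\frac\delta k\sum_{v\in F}\tilde z_v\sum_{e\in E(H):\,e\ni v}f_e^2
\le\frac\delta k\sum_{v\in F}\frac{\deg(v)}{z_v}\,y_v^2
=\frac\delta k\,y^\top Qy
\le\delta\,y^\top\Gamma^{-1}y .
\]
Thomson's principle in the capped network now gives
\begin{equation}\label{eq:key}
b^\top\Gamma'b\le b^\top\Gamma b+\delta\,|b|^\top\Gamma|b|\qquad\text{for all }b\in\R^F .
\end{equation}
The first item follows by using $\Gamma\pe I/\lambda$ in the last term, and by taking $b=\chi_v$.

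For the second item, insert $\Gamma\pe kQ^{-1}$ into both terms of~\eqref{eq:key}. As $Q$ is diagonal, the absolute values make no difference, and we get $\Gamma'\pe2kQ^{-1}$. Equivalently, $Q\pe2k(A'+\lambda I)$. By~\eqref{eq:estimates} and~\eqref{eq:cap}, each capped edge at $v\in F$ has conductance at most $8k/(\delta z_v)$. Hence
\[
\Delta\pe\lambda I+\frac{8k}\delta\,Q\pe\Big(1+\frac{16k^2}\delta\Big)(A'+\lambda I)\pe\frac{17k^2}{\delta}(A'+\lambda I).
\]
Finally, $A'+\lambda I\pe2\Delta$ because $A'+\lambda I$ is diagonally dominant.
\end{proof}

\subsection{Combining the Scales}

The next lemma is pure linear algebra. It turns additive approximations at all scales into a multiplicative approximation of $A^{-1}$.

\begin{lemma}\label{lem:scales}
Let $\delta=1/(2J^2)$. For $1\le j\le J$, suppose that $0\pe A_j\pe A$ and that $\Gamma'_j=(A_j+\lambda_jI)^{-1}$ satisfies $\Gamma_j'\pe(A+\lambda_jI)^{-1}+(\delta/\lambda_j)I$. Define
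\[
U_0=I,\qquad U_j=\lambda_j\Gamma'_jU_{j-1},\qquad P=\sum_{j=0}^J\lambda_j^{-1}U_j^\top U_j .
\]
Then $\frac1{2(J+1)}A^{-1}\pe P\pe15(J+1)A^{-1}$.
\end{lemma}

\begin{proof}
Fix $b$ and let $b_j=U_jb$, so that $b^\top Pb=\sum_{j=0}^J\norm{b_j}^2/\lambda_j$. Recall that $\lambda_JI\pe A\pe\lambda_0I$.

\emph{Lower bound.} We have $b_{j-1}-b_j=A_j\Gamma'_jb_{j-1}$, and~\eqref{eq:square} gives $A_jA^{-1}A_j\pe A_j$. Therefore
\[
\norm{b_{j-1}-b_j}_{A^{-1}}^2\le b_{j-1}^\top\Gamma'_jA_j\Gamma'_jb_{j-1}\le\norm{b_{j-1}}^2/\lambda_j=2\norm{b_{j-1}}^2/\lambda_{j-1}.
\]
Also $\norm{b_J}^2_{A^{-1}}\le\norm{b_J}^2/\lambda_J$. Since $b=b_J+\sum_{j=1}^J(b_{j-1}-b_j)$, the triangle inequality and Cauchy--Schwarz give $\norm{b}^2_{A^{-1}}\le2(J+1)\,b^\top Pb$.

\emph{Upper bound.} We track $b_j$ in the norm of $N_j=A^{-1}+I/\lambda_j$. Fix $j\ge1$, and write $\lambda=\lambda_j$, $\Gamma=(A+\lambda I)^{-1}$, and $Y=\Gamma'_j-\Gamma$, so that $0\pe Y\pe(\delta/\lambda)I$. Checking each eigenvalue of $A$ shows that
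\[
\lambda^2\,\Gamma N_j\Gamma=A^{-1}-\Gamma\pe A^{-1}\qquad\text{and}\qquad N_j^{-1}=\lambda I-\lambda^2\Gamma .
\]
Since $\Gamma'_j\pe I/\lambda$, the second identity gives $\lambda^2Y\pe N_j^{-1}$. Applying~\eqref{eq:square} to $\lambda^2Y$ yields
\[
\lambda^2\,YN_jY\pe Y\pe\frac{\delta}{\lambda}I=\frac1{J^2\lambda_{j-1}}I .
\]
As $b_j=\lambda\Gamma b_{j-1}+\lambda Yb_{j-1}$, we conclude that
\[
\norm{b_j}_{N_j}\le\norm{b_{j-1}}_{A^{-1}}+\frac1J\cdot\frac{\norm{b_{j-1}}}{\sqrt{\lambda_{j-1}}}\le\Big(1+\frac1J\Big)\norm{b_{j-1}}_{N_{j-1}} .
\]
Finally $N_0\pe2A^{-1}$, so for every $0\le j\le J$,
\[
\norm{b_j}^2/\lambda_j\le\norm{b_j}^2_{N_j}\le2(1+1/J)^{2J}\norm{b}^2_{A^{-1}}\le15\norm{b}^2_{A^{-1}}.\qedhere
\]
\end{proof}

\subsection{Distributed Implementation}

\Local*

\begin{algorithm}[ht]
\caption{\textsc{BuildScales}$(H,\T)$}\label{alg:scales}
Set $\delta\gets1/(2J^2)$, and $\tilde z_v\gets1/(2\Lambda)$ for all $v\in F$\;
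\For{$j=1,\dots,J$}{
Cap the edges of $H$ by~\eqref{eq:cap}, obtaining $A_j$ and, implicitly, $\Gamma'_j=(A_j+\lambda_jI)^{-1}$\;
For all $v\in F$, compute $\zeta_v\in[\frac12,\frac32]\cdot(\Gamma'_j)_{vv}$ and set $\tilde z_v\gets\zeta_v/2$\;
}
\end{algorithm}

\begin{proof}
The preprocessing is Algorithm~\ref{alg:scales}. Let $z^{(j)}_v$ be the value of $z_v$ for $\lambda=\lambda_j$. We show by induction that iteration $j$ starts with estimates satisfying~\eqref{eq:estimates} for $z^{(j)}$. For $j=1$ this holds because $2/(3\Lambda)\le z^{(1)}_v\le2/\Lambda$.

In iteration $j$, neighbors exchange their estimates, and each node learns its row of $A_j$. By the second item of Lemma~\ref{lem:cap}, Lemma~\ref{lem:iterate} applies to $A_j+\lambda_jI$ with the diagonal preconditioner $\frac12\Delta^{-1}$ and $\kappa=34k^2/\delta=\Ot(k^2)$. So $\Gamma'_j$ is $k$-applicable.

To estimate its diagonal, write $A_j+\lambda_jI=B^\top B$. Here $B$ has a row $\sqrt{w'_{uv}}(\chi_u-\chi_v)^\top$, restricted to $F$, for each edge $uv$, and a row $\sqrt{\lambda_j}\chi_v^\top$ for each $v\in F$. Then $(\Gamma'_j)_{vv}=\|B\Gamma'_j\chi_v\|^2$. Draw $\Pi$ as in Lemma~\ref{lem:JL} with $\eta=1/4$. The column of $\Pi$ for a vertex is drawn by that vertex, and the column for an edge is drawn by one endpoint and sent to the other. Each node then knows its row of $B^\top\Pi^\top$.

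Applying $\Gamma'_j$ to the $O(\log n)$ columns of this matrix tells node $v$ its row of $\Gamma'_jB^\top\Pi^\top$. The squared norm of that row is $\|\Pi B\Gamma'_j\chi_v\|^2$, which is within a factor $1\pm\frac14$ of $(\Gamma'_j)_{vv}$ with high probability. Since $(\Gamma'_j)_{vv}\ge1/(2\Lambda)$, precision $p=O(\log n)$ suffices to obtain an $O(\log n)$-bit value $\zeta_v$ as required. This takes $\Ot(k)$ rounds.

By the first item of Lemma~\ref{lem:cap}, the new estimate $\zeta_v/2$ lies in $[z^{(j)}_v/4,\,z^{(j)}_v]$. Halving $\lambda$ gives $z^{(j)}_v\le z^{(j+1)}_v\le2z^{(j)}_v$, so~\eqref{eq:estimates} holds for the next iteration. This completes the induction.

The matrices $A_j$ satisfy the hypotheses of Lemma~\ref{lem:scales}, again by the first item of Lemma~\ref{lem:cap}. The resulting $P$ is an expression in $O(J^2)$ copies of the matrices $\Gamma'_j$, so it is $k$-applicable. Lemma~\ref{lem:iterate}, with preconditioner $P/(15(J+1))$ and $\kappa=30(J+1)^2$, shows that $A^{-1}$ is $k$-applicable.
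\end{proof}

\section{Learning the Schur Complement}\label{sec:learn}

\Learn*

The main step improves a rough approximation by a factor of two. It works because the inner product of a positive semidefinite matrix with a member of $\mathcal C$ is a nonnegative combination of only $O(n^2)$ squared lengths. One random projection therefore preserves these inner products for all of $\mathcal C$ at once.

\begin{lemma}\label{lem:refine}
Let $R\in\mathcal C$ have eigenvalues between $1/\poly(n)$ and $\poly(n)$, and let it be $\tau$-applicable to vectors held by the leader. If the leader knows $M$ with $R\pe M\pe4R$, then in $\Ot(\tau)$ rounds it can find, with high probability, a matrix $M'$ with $R\pe M'\pe2R$.
\end{lemma}

\begin{proof}
Put $\widehat R=M^{-1/2}RM^{-1/2}$ and
\[
\mathcal X=\{M^{-1/2}XM^{-1/2}:X\in\mathcal C,\ X\pe M\}.
\]
The leader knows the compact set $\mathcal X$. It contains $\widehat R$, and all its members lie between $0$ and $I$. Let $\eta=1/48$ and $\ell=\lceil\eta^{-2}\ln(2n)\rceil$. The leader will choose $X_1,\dots,X_\ell\in\mathcal X$ in turn. Define
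\[
W_t=\eta\sum_{s=1}^t(X_s-\widehat R),\qquad\Phi_t=\Tr\exp(W_t)+\Tr\exp(-W_t).
\]

\emph{Choosing $X_{t+1}$.} Let $Y_\pm=\exp(\pm W_t)$. The leader draws a fresh matrix $\Pi$ as in Lemma~\ref{lem:JL}, for the vectors $Y_\pm^{1/2}M^{-1/2}a$, where $a$ ranges over all $\chi_u$ and $\chi_u-\chi_v$. Every $X\in\mathcal X$ is a nonnegative combination of the matrices $M^{-1/2}aa^\top M^{-1/2}$. So with high probability, for all $X\in\mathcal X$,
\[
\big|\ip{Y_\pm^{1/2}\Pi^\top\Pi Y_\pm^{1/2}-Y_\pm}{X}\big|\le\eta\ip{Y_\pm}{X}\le\eta\,\Tr\,Y_\pm .
\]
A product with $W_t$ needs one product with $R$, and $\norm{W_t}\le\eta\ell=O(\log n)$. Using $O(\log n)$ terms of the Taylor series, the leader can thus compute the $O(\log n)$ columns of $Y_\pm^{1/2}\Pi^\top$ to any fixed inverse polynomial accuracy in $\Ot(\tau)$ rounds. From them it obtains a symmetric matrix $Z$ within operator norm $\eta/n$ of
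\[
Y_+^{1/2}\Pi^\top\Pi Y_+^{1/2}-Y_-^{1/2}\Pi^\top\Pi Y_-^{1/2}.
\]
Since $\Tr\,X\le n$ and $\Phi_t\ge1$, we get $|\ip{Z-(Y_+-Y_-)}{X}|\le2\eta\Phi_t$ for all $X\in\mathcal X$. The leader lets $X_{t+1}$ minimize $\ip{Z}{X}$ over $\mathcal X$. As $\widehat R\in\mathcal X$, this ensures
\begin{equation}\label{eq:oracle}
\ip{Y_+-Y_-}{X_{t+1}-\widehat R}\le4\eta\Phi_t .
\end{equation}

\emph{The potential.} Since $\|X_{t+1}-\widehat R\|\le1$, we have
\[
\exp\big(\pm\eta(X_{t+1}-\widehat R)\big)\pe(1+\eta^2)I\pm\eta(X_{t+1}-\widehat R).
\]
The Golden--Thompson inequality and~\eqref{eq:oracle} give
\[
\Phi_{t+1}\le(1+\eta^2)\Phi_t+\eta\ip{Y_+-Y_-}{X_{t+1}-\widehat R}\le(1+5\eta^2)\Phi_t .
\]
As $\Phi_0\le2n$, it follows that $\norm{W_\ell}\le\ln\Phi_\ell\le\ln(2n)+5\eta^2\ell\le6\eta^2\ell$. The average $\overline X$ of $X_1,\dots,X_\ell$ therefore satisfies $\|\overline X-\widehat R\|=\norm{W_\ell}/(\eta\ell)\le1/8$. The leader returns $M'=M^{1/2}(\overline X+I/8)M^{1/2}$, for which $R\pe M'\pe R+M/4\pe2R$.
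\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:learn}]
Let $R_j=S+\lambda_jI\in\mathcal C$. The leader finds matrices $M_j$ with $R_j\pe M_j\pe2R_j$ for $j=0,\dots,J$. It starts with $M_0=2\Lambda I$. Since $R_j\pe R_{j-1}\pe2R_j$, we have $R_j\pe M_{j-1}\pe4R_j$, and Lemma~\ref{lem:refine} produces $M_j$. Finally $S\pe R_J\pe2S$, so $M=M_J$ satisfies $S\pe M\pe4S$.
\end{proof}

\begin{thebibliography}{KLMMS14}
\small

\bibitem[Ach03]{Ach03} D.~Achlioptas. Database-friendly random projections: Johnson--Lindenstrauss with binary coins. \emph{J. Comput. Syst. Sci.}, 66(4), 2003.

\bibitem[AK07]{AK07} S.~Arora and S.~Kale. A combinatorial, primal-dual approach to semidefinite programs. In \emph{STOC}, 2007.

\bibitem[ALH$^+$22]{ALH22} I.~Anagnostides, C.~Lenzen, B.~Haeupler, G.~Zuzic, and T.~Gouleakis. Almost universally optimal distributed Laplacian solvers via low-congestion shortcuts. In \emph{DISC}, 2022. arXiv:2109.05151.

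\bibitem[Bha97]{Bha97} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem[BPX90]{BPX90} J.~H. Bramble, J.~E. Pasciak, and J.~Xu. Parallel multilevel preconditioners. \emph{Math. Comp.}, 55, 1990.

\bibitem[DGGP19]{DGGP19} D.~Durfee, Y.~Gao, G.~Goranci, and R.~Peng. Fully dynamic spectral vertex sparsifiers and applications. In \emph{STOC}, 2019. arXiv:1906.10530.

\bibitem[FGL$^+$21]{FGL21} S.~Forster, G.~Goranci, Y.~P. Liu, R.~Peng, X.~Sun, and M.~Ye. Minor sparsifiers and the distributed Laplacian paradigm. In \emph{FOCS}, 2021. arXiv:2012.15675.

\bibitem[JLM$^+$23]{JLM23} A.~Jambulapati, J.~Li, C.~Musco, K.~Shiragur, A.~Sidford, and K.~Tian. Structured semidefinite programming for recovering structured preconditioners. In \emph{NeurIPS}, 2023. arXiv:2310.18265.

\bibitem[JLT25]{JLT25} A.~Jambulapati, J.~Li, and K.~Tian. Radial isotropic position via an implicit Newton's method. arXiv:2504.05687, 2025.

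\bibitem[KLM$^+$14]{KLMMS14} M.~Kapralov, Y.~T. Lee, C.~Musco, C.~Musco, and A.~Sidford. Single pass spectral sparsification in dynamic streams. In \emph{FOCS}, 2014.

\bibitem[KLP$^+$16]{KLPSS16} R.~Kyng, Y.~T. Lee, R.~Peng, S.~Sachdeva, and D.~A. Spielman. Sparsified Cholesky and multigrid solvers for connection Laplacians. In \emph{STOC}, 2016.

\bibitem[Kou14]{Kou14} I.~Koutis. Simple parallel and distributed algorithms for spectral graph sparsification. In \emph{SPAA}, 2014. arXiv:1402.3851.

\bibitem[KX16]{KX16} I.~Koutis and S.~C. Xu. Simple parallel and distributed algorithms for spectral graph sparsification. \emph{ACM Trans. Parallel Comput.}, 3(2), 2016.

\bibitem[LMP13]{LMP13} M.~Li, G.~L. Miller, and R.~Peng. Iterative row sampling. In \emph{FOCS}, 2013.

\bibitem[LP16]{LP16} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

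\bibitem[LS18]{LS18} H.~Li and A.~Schild. Spectral subspace sparsification. In \emph{FOCS}, 2018.

\bibitem[Nan14]{Nan14} D.~Nanongkai. Distributed approximation algorithms for weighted shortest paths. In \emph{STOC}, 2014.

\bibitem[Pel00]{Pel00} D.~Peleg. \emph{Distributed Computing: A Locality-Sensitive Approach}. SIAM, 2000.

\bibitem[Pol64]{Pol64} B.~T. Polyak. Some methods of speeding up the convergence of iteration methods. \emph{USSR Comput. Math. Math. Phys.}, 4(5), 1964.

\bibitem[PS14]{PS14} R.~Peng and D.~A. Spielman. An efficient parallel solver for SDD linear systems. In \emph{STOC}, 2014.

\bibitem[SRS18]{SRS18} A.~Schild, S.~Rao, and N.~Srivastava. Localization of electrical flows. In \emph{SODA}, 2018.

\bibitem[SS11]{SS11} D.~A. Spielman and N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.}, 40(6), 2011.

\bibitem[ST14]{ST14} D.~A. Spielman and S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. \emph{SIAM J. Matrix Anal. Appl.}, 35(3), 2014.

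\bibitem[SZ23]{SZ23} S.~Sachdeva and Y.~Zhao. A simple and efficient parallel Laplacian solver. In \emph{SPAA}, 2023. arXiv:2304.14345.

\end{thebibliography}

\appendix

\section{Accelerated Iteration with Rounding}\label{app:iteration}

We use the heavy-ball method~\cite{Pol64}. Its coefficients are fixed in advance, so it needs no inner products and no communication beyond the products with $A$ and $P$.

\begin{proof}[Proof of Lemma~\ref{lem:iterate}]
Let $\norm{b}\le2^p$ and $\theta=1-\kappa^{-1/2}$. Starting from $x_{-1}=x_0=0$, iterate
\[
x_{t+1}=x_t+P(b-Ax_t)+\theta^2(x_t-x_{t-1})+\xi_t,
\]
where $\xi_t$ is the numerical error of step $t$. The vectors $y_t=A^{1/2}(x_t-A^{-1}b)$ satisfy
\[
y_{t+1}=\big((1+\theta^2)I-A^{1/2}PA^{1/2}\big)y_t-\theta^2y_{t-1}+A^{1/2}\xi_t .
\]
Each eigenvalue $\mu$ of $A^{1/2}PA^{1/2}$ lies in $[(1-\theta)^2,1]$, so $0\le1+\theta^2-\mu\le2\theta$. The roots $\omega,\bar\omega$ of $\omega^2-(1+\theta^2-\mu)\omega+\theta^2$ are therefore conjugate, of modulus $\theta$. The scalar recurrence without errors, started from $u_{-1}=0$ and $u_0=1$, has the solution $u_t=\sum_{i=0}^t\omega^i\bar\omega^{t-i}$, and $|u_t|\le(t+1)\theta^t$. On the eigenspace of $\mu$ we have
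\[
y_t=(u_t-\theta^2u_{t-1})\,y_0+\sum_{s<t}u_{t-1-s}\,A^{1/2}\xi_s .
\]
Hence
\[
\norm{y_t}\le2(t+1)\theta^t\norm{y_0}+t^2\max_{s<t}\|A^{1/2}\xi_s\| .
\]
Take $t=O(\sqrt\kappa\,p)$ steps and perform each with precision $O(p)$, for suitably large constants. The bound shows inductively that all iterates have norm $2^{O(p)}$, and that $\norm{x_t-A^{-1}b}\le2^{-p}$ at the end. The number of rounds is $\sqrt\kappa\,\tau\cdot p^{O(1)}$.
\end{proof}

\end{document}
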